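\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\haus}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Quantitative stratification for free boundaries via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
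We give a short proof of the theorem of Edelen--Engelstein that the singular strata of an Alt--Caffarelli minimizer are rectifiable and that the quantitative strata obey sharp packing bounds. One inequality for the entropy of a finite set under the heat flow replaces both the Reifenberg theorems and the inductive covering argument. The packing constants are explicit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be open and let $Q\in C^\alpha(\Omega)$ be positive. We say that a non-negative $u\in W^{1,2}_{loc}(\Omega)$ solves $(\star_{\Omega,Q})$ if it minimizes
\begin{equation}\tag{$\star_{\Omega,Q}$}
\int |Du|^2+Q^2\,1_{\{u>0\}}
\end{equation}
under compactly supported perturbations. Its free boundary is $\Gamma(u)=\partial\{u>0\}\cap\Omega$. A point of $\Gamma(u)$ is \emph{regular} if $\Gamma(u)$ is a $C^{1,\beta}$ graph near it, and the remaining points form $\sing(u)$.

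Let $k^*$ be the least dimension in which there is a non-zero, $1$-homogeneous minimizer with $Q\equiv1$ other than the half-plane solutions $\max\{x\cdot e,0\}$. The following is known.
\begin{enumerate}[label=(\roman*)]
\item $\haus^{n-1}(\sing(u))=0$ (Alt--Caffarelli \cite{AC}).
\item $\sing(u)$ is empty if $n<k^*$, and has dimension at most $n-k^*$ otherwise (Weiss \cite{W}).
\item $5\le k^*\le7$ (Caffarelli--Jerison--Kenig \cite{CJK}, Jerison--Savin \cite{JS}, De Silva--Jerison \cite{DJ}). The recent preprint \cite{O} gives $k^*=7$; the value plays no role here.
\end{enumerate}
Edelen--Engelstein improved the dimension bound to a measure bound. Call a set \emph{$k$-rectifiable} if countably many $k$-dimensional Lipschitz graphs (equivalently, $C^1$ submanifolds) cover it up to an $\haus^k$-null set.

\begin{theorem}[\cite{EE}]\label{thm:teaser}
Suppose $n\ge k^*$, $u$ solves $(\star_{\Omega,Q})$, and $D\subset\subset D'\subset\subset\Omega$. Then $\sing(u)$ is $(n-k^*)$-rectifiable, and
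\[
\haus^{n-k^*}(\sing(u)\cap D)\le C\big(n,\alpha,|Q|_{C^\alpha(D')},\min\nolimits_{D'}Q,\dist(D,\partial D'),|D'|\big).
\]
\end{theorem}

This is a consequence of their main results, Theorems \ref{thm:mass} and \ref{thm:rect} below, which concern all of the quantitative strata. Our purpose is to give a simpler proof of these results.

The proof in \cite{EE} follows Naber--Valtorta \cite{NV}, and has two large components. One consists of the Discrete- and Rectifiable-Reifenberg theorems. The other is a covering of the strata by alternating trees of good and bad balls, inside an induction on the density. Both have been streamlined: see \cite{Mi,ENV,N} for the first and \cite{NV2,DMSV} for the second. If one wants only rectifiability, the covering can be avoided by using a Frostman measure and the theorem of Azzam--Tolsa \cite{AT}, as in De Lellis--Skorobogatova \cite{DS}. Every proof of the packing bound that we know uses both components.

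We use neither. We put the uniform measure on a separated subset of the stratum, run the heat flow, and differentiate the entropy twice. Rectifiability then follows by applying the resulting packing estimate to a linearly stretched copy of the stratum. The only property of minimizers that we quote in proving the packing bound is the Lipschitz estimate of \cite{AC}.

\subsection{Notation and background}

We write $B_r=B_r(0)$, $B_r(A)$ for the open $r$-neighborhood of $A$, and $|A|$ for Lebesgue measure. A set is \emph{$r$-separated} if its points are at mutual distance at least $r$. For a linear subspace $V$, let $\pi_V$ be the orthogonal projection and $D_Vu=\pi_VDu$. The letter $c$ denotes a constant \emph{depending only on $n$}, which may change from line to line.

The rescaling $u_{x,r}(w)=r^{-1}u(x+rw)$ is a minimizer for the weight $Q(x+r\,\cdot)$. A \emph{blow-up} at $x\in\Gamma(u)$ is a locally uniform limit of $u_{x,r_i}$ with $r_i\to0$. We call $u$ \emph{normalized} if it solves $(\star_{B_5,Q})$ with
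\begin{equation}\label{eq:norm}
|Q|_{C^\alpha}\le\Lambda,\qquad Q\ge1/\Lambda,\qquad 0\in\Gamma(u).
\end{equation}
We quote the following classical facts; see also the monograph \cite{V}.

\begin{theorem}[\cite{AC,W}]\label{thm:background}\leavevmode
\begin{enumerate}
\item If $u$ is normalized, then $|Du|\le c\Lambda$ in $B_4$.
\item Blow-ups exist along subsequences and are $1$-homogeneous. If $n\ge k^*$ and some blow-up at $x$ is invariant along a subspace of dimension $n-k^*+1$, then it is a multiple of a half-plane solution and $x$ is regular.
\item If $u_i$ solve $(\star_{B_4,Q_i})$, satisfy \eqref{eq:norm}, and have $0\in\sing(u_i)$, then a subsequence converges locally uniformly to a minimizer $u$ satisfying \eqref{eq:norm}, with $0\in\sing(u)$.
\item If $u$ is normalized, $x\in\Gamma(u)\cap B_1$ and $r\le2$, then $\haus^{n-1}(\Gamma(u)\cap B_r(x))\le C(n,\Lambda)r^{n-1}$.
\end{enumerate}
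\end{theorem}

Items (2)--(4) serve only to pass from the quantitative strata to the classical strata and the singular set.

The failure of $u$ to be $1$-homogeneous about $x$ is measured by
\[
h_x(w)=u(w)-(w-x)\cdot Du(w),\qquad \cD_t(x)=\int_{B_t(x)}\frac{h_x(w)^2}{|w-x|^{n+2}}\,dw .
\]
We need just one consequence of Weiss's monotonicity formula, and we recall its proof.

\begin{lemma}[\cite{W}]\label{lem:weiss}
If $u$ is normalized, then $\cD_3(x)\le M=M(n,\Lambda,\alpha)$ for all $x\in\Gamma(u)\cap B_1$.
\end{lemma}

\begin{proof}
Translate $x$ to $0$, and put
\[
e(r)=\int_{B_r}|Du|^2+Q(0)^21_{\{u>0\}},\qquad W(r)=r^{-n}e(r)-r^{-n-1}\int_{\partial B_r}u^2 .
\]
Since $u(0)=0$, Theorem \ref{thm:background}(1) shows that $W$ is locally Lipschitz on $(0,3]$ and $|W|\le c\Lambda^2$. Comparing $u$ with the $1$-homogeneous extension of $u|_{\partial B_r}$ gives, for a.e.\ $r$,
\[
e(r)\le\frac rn\Big(e'(r)-\int_{\partial B_r}\big((\partial_ru)^2-u^2/r^2\big)\Big)+c\Lambda^2r^{n+\alpha}.
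\]
The derivative of $r^{-n-1}\int_{\partial B_r}u^2$ is $2r^{-n}\int_{\partial B_r}(u/r)(\partial_ru-u/r)$. Hence
\[
W'(r)\ge r^{-n}\int_{\partial B_r}(\partial_ru-u/r)^2-c\Lambda^2r^{\alpha-1}=r^{-n-2}\int_{\partial B_r}h_0^2-c\Lambda^2r^{\alpha-1}.
\]
Integrate over $(0,3)$.
\end{proof}

\subsection{Quantitative stratification}

The following definitions originate with Cheeger--Naber \cite{CN}.

\begin{definition}
A function is \emph{$k$-symmetric about $x$} if it is $1$-homogeneous about $x$ and invariant under translations along some $k$-dimensional subspace. We say $u$ is \emph{$(k,\eps)$-symmetric in $B_s(x)$} if
\[
s^{-n-2}\int_{B_s(x)}|u-\tilde u|^2<\eps
\]
for some $\tilde u$ which is $k$-symmetric about $x$.
\end{definition}

\begin{definition}
For $r\ge0$, let $S^k_{\eps,r}(u)$ be the set of $x\in\Gamma(u)$ such that $u$ is not $(k+1,\eps)$-symmetric in any ball $B_s(x)$ with $r\le s\le\min\{1,d(x,\partial\Omega)\}$ and $s>0$. Write $S^k_\eps(u)=S^k_{\eps,0}(u)$. Let $S^k(u)$ be the set of $x\in\Gamma(u)$ at which no blow-up is $(k+1)$-symmetric.
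\end{definition}

\begin{remark}
In \cite{EE} the vertex of $\tilde u$ may be any point, and the arXiv version has the factor $s^{2-n}$ in place of the scale-invariant $s^{-n-2}$. Either change can only shrink $S^k_{\eps,r}$, so our statements cover those conventions.
\end{remark}

Since $x\mapsto u_{x,s}$ is continuous into $L^2(B_1)$, the set $S^k_\eps(u)\cap B_1$ is relatively closed when $u$ is normalized. The other strata are related to it in the usual way.

\begin{proposition}\label{prop:inclusion}
Let $u$ be a minimizer.
\begin{enumerate}
\item $S^k(u)\subset\bigcup_{j\ge1}S^k_{1/j}(u)$.
\item If $u$ is normalized and $n\ge k^*$, then $\sing(u)\cap B_1\subset S^{n-k^*}_\eps(u)$ for some $\eps=\eps(n,\Lambda,\alpha)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $1$-homogeneous functions invariant along a fixed subspace form a closed subspace of $L^2(B_1)$, and the rotation group is compact. So an $L^2(B_1)$ limit of $(m,\eps_j)$-symmetric functions, with $\eps_j\to0$, agrees in $B_1$ with an $m$-symmetric function.

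(1) If $x\in\Gamma(u)$ lies in no $S^k_{1/j}(u)$, then $u$ is $(k+1,1/j)$-symmetric in balls $B_{s_j}(x)$. A subsequence of $u_{x,s_j/2}$ converges to a blow-up or to a rescaling of $u$, and the limit is $(k+1)$-symmetric in $B_1$. In either case $u$ has a $(k+1)$-symmetric blow-up at $x$.

(2) Otherwise, rescaling gives a sequence $u_j$ as in Theorem \ref{thm:background}(3), with $u_j$ being $(n-k^*+1,1/j)$-symmetric in $B_1$. The limit is singular at $0$ and has an $(n-k^*+1)$-symmetric blow-up there. This contradicts Theorem \ref{thm:background}(2).
\end{proof}

\subsection{Main results}

Throughout, $k\in\{0,\dots,n-1\}$. The next three statements are due to \cite{EE}, apart from the form of the constant.

\begin{theorem}\label{thm:mass}
Let $u$ be normalized, $\eps>0$ and $0<r\le1$. Every $r$-separated subset of $S^k_{\eps,r}(u)\cap B_1$ has at most $Cr^{-k}$ points, where $C=C(n,\Lambda,\alpha,\eps)$. Consequently $S^k_{\eps,r}(u)\cap B_1$ is covered by at most $Cr^{-k}$ balls of radius $r$, and
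\[
|B_r(S^k_{\eps,r}(u)\cap B_1)|\le Cr^{n-k},\qquad \haus^k(S^k_\eps(u)\cap B_1)\le C .
\]
For $\eps\le1$ one can take $C=\exp\exp\big(C'(n,\Lambda,\alpha)/\eps\big)$.
\end{theorem}

\begin{theorem}\label{thm:rect}
If $u$ solves $(\star_{\Omega,Q})$, then $S^k(u)$ and all the sets $S^k_\eps(u)$ are $k$-rectifiable.
\end{theorem}

\begin{corollary}\label{cor:sing}
Let $u$ be normalized, $n\ge k^*$, and $\Sigma=\sing(u)\cap B_1$. Then $\Sigma$ is $(n-k^*)$-rectifiable, and for $0<r\le1$,
\[
|B_r(\Sigma)|\le Cr^{k^*},\qquad \haus^{n-1}(\Gamma(u)\cap B_r(\Sigma))\le Cr^{k^*-1},\qquad \haus^{n-k^*}(\Sigma)\le C,
\]
with $C=C(n,\Lambda,\alpha)$.
\end{corollary}

\subsection{Other free-boundary problems}

Our estimates for $S^k_{\eps,r}$ and $S^k_\eps$ use only that $u$ is Lipschitz in $B_4$ and that $\cD_3\le M$ on $\Gamma(u)\cap B_1$. They apply equally to vector-valued $u$. The comparison in Lemma \ref{lem:weiss} also works for the two-phase problem \cite{ACF}, the vectorial problem \cite{CSY,MTV} and almost-minimizers \cite{DT}, where in the last case it has one more integrable error term. So for these problems too the quantitative strata are rectifiable and satisfy the packing bound, with a constant depending on the data and on the Lipschitz norm of $u$.

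\section{Flat sets and proof outline}\label{sec:outline}

The following notion is the only link between the PDE and the geometry.

\begin{definition}\label{def:flat}
Let $J,R\ge0$. A set $E\subset\R^n$ is \emph{$J$-flat above scale $R$} if there are affine $k$-planes $L_{y,r}$ (for $y\in E$, $r>R$) and non-decreasing functions $F_x:(0,\infty)\to[0,\infty)$ (for $x\in E$) such that
\begin{equation}\label{eq:flat}
r^n\,d(x,L_{y,r})^2\le F_x(r+|x-y|),\qquad \int_0^\infty\frac{F_x(s)}{s^{n+3}}\,ds\le J
\end{equation}
for all $x,y\in E$ and $r>R$. When $R=0$ we say that $E$ is \emph{$J$-flat}.
\end{definition}

We record three properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $J$-flatness passes to subsets, and is preserved by rigid motions and dilations.
\item\label{F2} If $E$ is $J$-flat and $T$ is linear with $|v|\le|Tv|\le\lambda|v|$ for all $v$, then $TE$ is $\lambda^2J$-flat. Indeed, use the planes $TL_{y,r}$ and the functions $\lambda^2F_x$.
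\item\label{F3} If $E$ is $J$-flat, $x,y\in E$ and $|x-y|\le5r$, then $d(x,L_{y,r})\le c\sqrt J\,r$. Indeed, monotonicity of $F_x$ gives $F_x(s)\le(n+2)Js^{n+2}$.
\end{enumerate}

Sections \ref{sec:symmetry} and \ref{sec:L2} show that the quantitative strata are flat. The reason is that $h_x$ is an affine function of $x$, so its squared $L^2$ norm on a ball is a quadratic polynomial in $x$, which controls the distance from $x$ to a plane. This is the mechanism behind the $L^2$-estimates of \cite{NV,EE}. Our version involves no measure, assumes no smallness of the density drop, and holds for $x$ far from the ball.

Sections \ref{sec:entropy} and \ref{sec:packing} show that flat sets satisfy packing bounds. Choose a point at random from $N$ points which are $R$-separated, and observe it with Gaussian noise of size $r$. The observation carries a bounded amount of information when $r=1$, and about $\log N$ when $r=R$. Up to a bounded total error, information is gained per unit of $\log(1/r)$ at the average rate $\tr(2A-A^2)$, where $r^2A$ is the conditional covariance of the point. Each eigenvalue $a$ of $A$ contributes
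\[
2a-a^2\le\min\{1,2a\}.
\]
We use the first bound in the $k$ directions along an approximating plane and the second in the normal directions. This gives $\log N\le k\log(1/R)+cJ+c$, with the exact coefficient $k$.

The heat flow identities involved are classical. The derivative of the entropy is de Bruijn's identity \cite{St}, and the derivative of the Fisher information goes back to McKean \cite{McK} and Bakry--\'Emery \cite{BE}. Their expression through the conditional covariance is familiar from Guo--Shamai--Verd\'u \cite{GSV} and Eldan \cite{El}, and Wu--Verd\'u \cite{WV} relate this covariance to dimension. Combining entropy and Fisher information in one quantity is in the spirit of Perelman \cite{P}. In geometric measure theory, De Philippis--Gennaioli--Pigati--Rindler \cite{DGPR} recently used entropy, Fisher information and the covariance formula to prove scale-invariant bounds for measures satisfying a first-order PDE. A bound exponential in a pointwise square function appears, for curves, in Bishop--Jones \cite{BJ}. We have not found in the literature the use of these identities in place of a Reifenberg theorem, nor the stretching argument of Section \ref{sec:rect}.

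\begin{remark}
It matters that \eqref{eq:flat} is required even when $|x-y|\gg r$. For $k=0$, the infinite set $\{0\}\cup\{2^{-j}e_1\}_{j\ge1}$ satisfies the condition restricted to $|x-y|\le2r$: take $L_{y,r}=\{0\}$ if $|y|\le10r$, and $L_{y,r}=\{y\}$ otherwise. The distant pairs carry the information that \cite{EE} extract from their dichotomy.
\end{remark}

\section{Symmetry and strata}\label{sec:symmetry}

We first show that a function which is nearly homogeneous, and nearly constant along $V$, is close to one which has both properties exactly.

\begin{lemma}\label{lem:poincare}
Let $u$ be Lipschitz in $B_s(y)$ and let $V$ be a linear subspace. There is a function $\tilde u$, $1$-homogeneous about $y$ and invariant along $V$, with
\[
(s/2)^{-n-2}\int_{B_{s/2}(y)}|u-\tilde u|^2\le c_1(n)\Big(s^{-n-2}\int_{B_s(y)}h_y^2+s^{-n}\int_{B_s(y)}|D_Vu|^2\Big).
\]
\end{lemma}

\begin{proof}
Scale so that $y=0$ and $s=2$. Write $w=(a,b)\in V\times V^\perp$, and let $Z=\{|a|<1,\ |b|<1\}$, so that $B_1\subset Z\subset B_2$. Let $\bar u(b)$ be the mean of $u(\cdot,b)$ over $\{|a|<1\}$. The Poincar\'e inequality gives
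\[
\int_Z|u-\bar u|^2\le c\int_Z|D_Vu|^2 .
\]
The function $g=\bar u-b\cdot D\bar u$ is the mean of $h_0+a\cdot D_Vu$ over $\{|a|<1\}$, so
\[
\int_Zg^2\le2\int_Z\big(h_0^2+|D_Vu|^2\big).
\]
Let $\tilde u(b)$ be the $1$-homogeneous function that equals $\bar u$ on $\{|b|=1\}$, with $\tilde u=0$ if $V=\R^n$. Then $v=\bar u-\tilde u$ vanishes on $\{|b|=1\}$ and satisfies $v-b\cdot Dv=g$. Integrating by parts,
\[
\int_Zgv=\big(1+\tfrac12\dim V^\perp\big)\int_Zv^2 .
\]
Hence $\int_Zv^2\le\int_Zg^2$, and the lemma follows.
\end{proof}

From now on $u$ is normalized, $\eps>0$ is fixed, $M$ is as in Lemma \ref{lem:weiss}, and
\begin{equation}\label{eq:gamma}
\gamma=\tfrac12\exp\big(-c_1(M+n)/\eps\big).
\end{equation}
Averaging over scales, as in \cite{CN}, we find that near a point of the stratum $u$ is never almost constant in $k+1$ directions.

\begin{lemma}\label{lem:nondeg}
If $0<r\le1$, $y\in S^k_{\eps,\gamma r}(u)\cap B_1$ and $\dim V=k+1$, then
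\[
\int_{B_r(y)}|D_Vu|^2\ge n(\gamma r)^n .
\]
\end{lemma}

\begin{proof}
For $2\gamma r\le s\le r$, the left side in Lemma \ref{lem:poincare} is at least $\eps$. Integrate that inequality against $ds/s$ over this range. By Fubini the first term contributes at most $c_1\cD_r(y)\le c_1M$. Thus
\[
c_1(M+n)=\eps\log\frac1{2\gamma}\le c_1M+c_1(\gamma r)^{-n}\int_{B_r(y)}|D_Vu|^2 .\qedhere
\]
\end{proof}

\section{The $L^2$-estimate}\label{sec:L2}

The approximating planes are now obtained by linear algebra.

\begin{theorem}\label{thm:L2}
If $0<r\le1$ and $y\in S^k_{\eps,\gamma r}(u)\cap B_1$, there is an affine $k$-plane $L_{y,r}$ such that
\[
r^n\,d(x,L_{y,r})^2\le\gamma^{-n}\int_{B_r(y)}h_x^2\qquad\text{for every }x\in\R^n .
\]
\end{theorem}

\begin{proof}
Since $h_x=h_0+x\cdot Du$, the function $x\mapsto\int_{B_r(y)}h_x^2$ is a non-negative polynomial of degree at most two, with quadratic part $q(x)=\int_{B_r(y)}(x\cdot Du)^2$. It therefore has a minimum point $x_*$, and $\int_{B_r(y)}h_x^2\ge q(x-x_*)$.

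Let $\nu_1\le\dots\le\nu_n$ be the eigenvalues of $q$, with orthonormal eigenvectors $v_i$. Lemma \ref{lem:nondeg} applied to $V=\mathrm{span}(v_1,\dots,v_{k+1})$ gives $\nu_{k+1}\ge(\gamma r)^n$. Take $L_{y,r}=x_*+\mathrm{span}(v_1,\dots,v_k)$. Then $q(x-x_*)\ge\nu_{k+1}\,d(x,L_{y,r})^2$.
\end{proof}

\begin{corollary}\label{cor:flat}
Let $0\le R<t\le1$, and let $E\subset S^k_{\eps,\gamma R}(u)\cap B_1$ have diameter at most $2t$. Then $E$ is $J$-flat above scale $R$, with
\[
J=(3/\gamma)^n\sup_{x\in E}\cD_{3t}(x)\le(3/\gamma)^nM .
\]
\end{corollary}

\begin{proof}
Use the planes of Theorem \ref{thm:L2} for $R<r\le t$, and set $L_{y,r}=L_{y,t}$ for $r>t$. Put
\[
F_x(s)=\gamma^{-n}\max\{1,s/t\}^n\int_{B_{\min\{s,3t\}}(x)}h_x^2 .
\]
For $r\le t$ we have $B_r(y)\subset B_{r+|x-y|}(x)$ and $r+|x-y|\le3t$, which gives the first inequality in \eqref{eq:flat}. For $r>t$, multiply the estimate at scale $t$ by $(r/t)^n$.

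If $\ell=|w-x|\le3t$ and $s\ge\ell$, then $\max\{1,s/t\}\le3s/\ell$. Therefore
\[
\int_\ell^\infty\max\{1,s/t\}^ns^{-n-3}\,ds\le3^n\ell^{-n-2},
\]
and Fubini gives the second inequality in \eqref{eq:flat}.
\end{proof}

\section{The entropy inequality}\label{sec:entropy}

Let $X\subset\R^n$ be a finite set of diameter at most $2$, with weights $p_x>0$ summing to $1$. Define
\[
G_r(z)=(2\pi r^2)^{-n/2}e^{-|z|^2/2r^2},\qquad \rho_x(z,r)=p_xG_r(z-x),\qquad \rho=\sum_{x\in X}\rho_x .
\]
The entropy of $\rho$, less that of a single Gaussian, is
\begin{equation}\label{eq:H}
H(r)=-\int\rho\log\rho\,dz-\frac n2\log(2\pi er^2)=\sum_x\int\rho_x\log\frac{G_r(z-x)}{\rho}\,dz .
\end{equation}
We bound it in terms of
\[
\Phi(z,r)=\inf_L\ \sum_x\rho_x(z,r)\Big(\dim L+\frac{2\,d(x,L)^2}{r^2}\Big),
\]
where $L$ ranges over affine subspaces of all dimensions. As an infimum of continuous functions, $\Phi$ is measurable. Note that $L$ is chosen separately at each $(z,r)$, with no compatibility between the choices.

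\begin{theorem}[Entropy inequality]\label{thm:entropy}
For $0<s<1$,
\[
H(s)\le2+\frac n2+\int_s^1\!\!\int\Phi\,dz\,\frac{dr}r .
\]
Moreover, $H(s)\to\sum_xp_x\log(1/p_x)$ as $s\to0$.
\end{theorem}

\begin{proof}
Put $f=\log\rho$ and
\[
\theta_x=\frac{\rho_x}\rho,\qquad \bar x=\sum_x\theta_xx,\qquad A=r^{-2}\sum_x\theta_x\,(x-\bar x)\otimes(x-\bar x)\ge0 .
\]
Differentiating in $z$ gives
\begin{equation}\label{eq:cov}
r^2Df=\bar x-z,\qquad r^2D^2f=A-\Id .
\end{equation}
As $X$ is finite, $f$ and its derivatives grow at most polynomially in $z$, while $\rho$ has Gaussian decay. This justifies the integrations by parts below.

Let $I(r)=r^2\int\rho|Df|^2$. Since $I=-r^2\int\rho\,\Delta f=n-\int\rho\,\tr A$, we have $0\le I\le n$. With $\partial=r^{-1}\partial_r$ we have $\partial\rho=\Delta\rho$ and $\partial f=\Delta f+|Df|^2$. Hence $-\partial\int\rho f=\int\rho|Df|^2$, and
\begin{align*}
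\partial\int\rho|Df|^2&=\int\rho\,\big(\Delta|Df|^2+2Df\cdot D\Delta f+2Df\cdot D|Df|^2\big)\\
&=\int\rho\,\big(2Df\cdot D\Delta f-\Delta|Df|^2\big)=-2\int\rho\,|D^2f|^2 .
\end{align*}
In other words, $rH'=I-n$ and $rI'=2I-2\int\rho\,|\Id-A|^2$, where $|\cdot|$ is the Hilbert--Schmidt norm. Therefore
\begin{equation}\label{eq:identity}
-r\frac d{dr}\Big(H-\frac I2\Big)=\int\rho\,\big(n-|\Id-A|^2\big)\,dz .
\end{equation}

Fix $(z,r)$ and an affine subspace $L$, and let $P$ be the orthogonal projection onto the directions normal to $L$. Expanding $|\Id-A-P|^2\ge0$, and using $|P|^2=\tr P=n-\dim L$, we get
\[
n-|\Id-A|^2\le\dim L+2\,\tr(PA).
\]
Since the mean minimizes the mean square distance,
\[
r^2\,\tr(PA)=\sum_x\theta_x|Px-P\bar x|^2\le\sum_x\theta_x\,d(x,L)^2 .
\]
So the integrand in \eqref{eq:identity} is at most $\Phi$, and $H(s)\le H(1)+n/2+\int_s^1\int\Phi\,dz\,dr/r$. By concavity $\log\rho(z,1)\ge\sum_yp_y\log G_1(z-y)$, so \eqref{eq:H} gives
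\[
H(1)\le\frac12\sum_{x,y}p_xp_y|x-y|^2\le2 .
\]

For the limit, substitute $z=x+s\xi$ in the $x$-th term of \eqref{eq:H}. The ratio $\rho(z,s)/G_s(z-x)$ lies between $p_x$ and $e^{|\xi|^2/2}$, and tends to $p_x$ as $s\to0$. Dominated convergence finishes the proof.
\end{proof}

Flatness is exactly what is needed to bound $\Phi$.

\begin{lemma}\label{lem:Psi}
If $X$ is $J$-flat above scale $R$, there is a function $\Psi\ge0$ such that
\[
\Phi\le k\rho+\Psi\quad\text{for }r>R,\qquad\text{and}\qquad\int_0^\infty\!\!\int\Psi\,dz\,\frac{dr}r\le cJ .
\]
\end{lemma}

\begin{proof}
Given $(z,r)$, let $y$ be a point of $X$ nearest to $z$, so that $|x-y|\le2|x-z|$ for all $x\in X$. Taking $L=L_{y,r}$ gives $\Phi\le k\rho+\Psi$ with
\[
\Psi=2\sum_x\rho_x\,r^{-n-2}F_x(r+2|x-z|).
\]
Substitute $z=x+r\xi$ and then $s=r(1+2|\xi|)$. This yields
\[
\int_0^\infty\!\!\int\Psi\,dz\,\frac{dr}r=2\int G_1(\xi)(1+2|\xi|)^{n+2}\,d\xi\ \sum_xp_x\int_0^\infty\frac{F_x(s)}{s^{n+3}}\,ds\le cJ .\qedhere
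\]
\end{proof}

\section{Flatness gives packing}\label{sec:packing}

\subsection{Balls of equal radii}

\begin{proposition}\label{prop:equal}
If $0<R<1$ and $X\subset B_1$ is $R$-separated and $J$-flat above scale $R$, then $\#X\le ce^{cJ}R^{-k}$.
\end{proposition}

\begin{proof}
Let $N=\#X$ and $p_x=1/N$. A ball of radius $jR$ contains at most $(2j+1)^n$ points of $X$, so $\rho(\cdot,R)\le c/(NR^n)$. By \eqref{eq:H}, $H(R)\ge\log N-c$. By Theorem \ref{thm:entropy} and Lemma \ref{lem:Psi}, $H(R)\le c+k\log(1/R)+cJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Let $Y\subset S^k_{\eps,r}(u)\cap B_1$ be $r$-separated, and put $R=r/\gamma$. Any ball of radius $R$ contains at most $c\gamma^{-n}$ points of $Y$, which settles the case $R\ge1$.

If $R<1$, let $X$ be a maximal $R$-separated subset of $Y$. By Corollary \ref{cor:flat} with $t=1$, it is $J$-flat above scale $R$, with $J=(3/\gamma)^nM$. Proposition \ref{prop:equal} gives
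\[
\#Y\le c\gamma^{-n}\,\#X\le c\gamma^{-n}\exp(cM\gamma^{-n})\,r^{-k}.
\]
By \eqref{eq:gamma} the constant has the stated form. If $Y$ is maximal, then the balls $B_r(y)$, $y\in Y$, cover $S^k_{\eps,r}(u)\cap B_1$, and the balls $B_{2r}(y)$ cover its $r$-neighborhood. This gives the volume bound. Since $S^k_\eps\subset S^k_{\eps,r}$, letting $r\to0$ gives the bound on $\haus^k$.
\end{proof}

\subsection{Balls of different radii}

For rectifiability we need to allow the radii to vary. The only change is that well inside one of the balls, and at scales well below its radius, we take $L$ to be its center.

\begin{proposition}\label{prop:packing}
Let $X$ be $J$-flat, and let $\{B_{r_x}(x)\}_{x\in X}$ be disjoint balls contained in a ball of radius $t$. Then
\[
\sum_xr_x^k\le ce^{cJ}t^k .
\]
\end{proposition}

\begin{proof}
We may assume $X$ is finite and non-empty. Let $K$ be the maximum of
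\[
\Big(\sum_{x\in X'}r_x^k\Big)\Big/\Big(\diam\bigcup_{x\in X'}B_{r_x}(x)\Big)^k
\]
over non-empty $X'\subset X$. It suffices to show $K\le ce^{cJ}$, so assume $K\ge1$. By \ref{F1}, we can replace $X$ by a maximizing subset and rescale so that the union of its balls has diameter $1$. Then the weights $p_x=r_x^k/K$ sum to $1$.

If $y\in X$ and $s\ge r_y$, then by disjointness each ball centered within distance $s$ of $y$ has radius at most $s$. The definition of $K$ therefore gives $\sum_{|x-y|\le s}p_x\le(4s)^k$. Summing over dyadic annuli,
\begin{equation}\label{eq:annuli}
\sum_{x\ne y}p_x\Big(\frac{r_y}{|x-y|}\Big)^{2n}\le c\,r_y^k=cKp_y .
\end{equation}

Let $\kappa=K^{-1/(2n)}$, and define the disjoint sets $U_y=B_{r_y/2}(y)\times(0,\kappa r_y)$. On $U_y$ we bound $\Phi$ by taking $L=\{y\}$. Outside these sets we use Lemma \ref{lem:Psi}. Thus, everywhere,
\[
\Phi\le\Psi+k\sum_x\rho_x\,(1-1_{U_x})+2\sum_y\sum_{x\ne y}\rho_x\frac{|x-y|^2}{r^2}\,1_{U_y}.
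\]
We integrate against $dz\,dr/r$ over $\R^n\times(0,1)$, using the tail bound $\int_{|z|\ge\ell}G_r\le c(r/\ell)^{2n+2}$. For the first sum,
\[
\int_0^1\!\!\int\rho_x(1-1_{U_x})\,dz\,\frac{dr}r\le p_x\Big(\log\frac1{\kappa r_x}+c\int_0^{\kappa r_x}\Big(\frac r{r_x}\Big)^{2n+2}\frac{dr}r\Big)\le p_x\Big(\log\frac1{\kappa r_x}+c\Big).
\]
On $U_y$ we have $|z-x|\ge|x-y|/2$ for each $x\ne y$. By \eqref{eq:annuli}, the second sum contributes at most
\[
c\sum_y\sum_{x\ne y}p_x\int_0^{\kappa r_y}\Big(\frac r{|x-y|}\Big)^{2n}\frac{dr}r\le c\,\kappa^{2n}K\sum_yp_y=c .
\]
Letting $s\to0$ in Theorem \ref{thm:entropy}, we obtain
\[
\log K+k\sum_xp_x\log\frac1{r_x}=\sum_xp_x\log\frac1{p_x}\le c+cJ+k\sum_xp_x\log\frac1{r_x}+k\log\frac1\kappa .
\]
Since $k\log(1/\kappa)\le\frac12\log K$, this gives $\log K\le c+cJ$.
\end{proof}

\section{Rectifiability and the singular set}\label{sec:rect}

A very flat set lies mostly on one Lipschitz graph. To see this, stretch the directions normal to the initial plane by a factor $\lambda$. Wherever the set has tilted, the stretching lowers its density by a factor comparable to $\lambda$. But the packing bound for the stretched set does not depend on $\lambda$, so little mass can have tilted.

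\begin{lemma}\label{lem:graph}
Let $k\ge1$ and $\lambda\ge c_2(n)$, with $c_2$ sufficiently large. Suppose $E$ is $\lambda^{-2}$-flat, and $\haus^k(E\cap B_s(z))\le\Theta s^k$ for every ball $B_s(z)$. Then for each $x_0\in E$ and $t>0$ there is a $k$-dimensional Lipschitz graph $\mathcal G$ with
\[
\haus^k\big(E\cap B_t(x_0)\setminus\mathcal G\big)\le c\,\Theta t^k/\lambda .
\]
\end{lemma}

\begin{proof}
Replace $E$ by $E\cap B_t(x_0)$. Choose coordinates $x=(x',x'')\in\R^k\times\R^{n-k}$ in which $x_0=0$ and $L_{x_0,t}$ is parallel to $\R^k\times\{0\}$. By \ref{F3}, $|x''|\le ct/\lambda$ on $E$. Let $T(x',x'')=(x',\lambda x'')$. Then $TE\subset B_{ct}$, and $TE$ is $1$-flat by \ref{F2}.

Call $y\in E$ \emph{steep} if there is $\hat y\in E$ with $|\hat y''-y''|>|\hat y'-y'|$. The points which are not steep lie on a Lipschitz graph $\mathcal G$ over $\R^k$. For each steep $y$, fix such a $\hat y$, and put
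\[
r_y=|\hat y-y|<2t,\qquad E_y=\{x\in E:|Tx-Ty|<5r_y\}.
\]
We claim that
\begin{equation}\label{eq:thin}
\haus^k(E_y)\le c\,\Theta r_y^k/\lambda .
\end{equation}

Write $r=r_y$. Let $V$ be the linear subspace parallel to $L_{y,r}$, and let $e$ be the unit vector in the direction $(0,\hat y''-y'')$. By \ref{F3},
\begin{equation}\label{eq:nearV}
|(x-y)-\pi_V(x-y)|\le cr/\lambda\qquad\text{whenever }x\in E,\ |x-y|\le5r .
\end{equation}
Taking $x=\hat y$ gives $\pi_Ve\cdot(\hat y-y)\ge r/\sqrt2-cr/\lambda$. So $|\pi_Ve|\ge1/2$ if $c_2$ is large.

Now let $x\in E_y$. Then $|x-y|<5r$ and $|e\cdot(x-y)|<5r/\lambda$. By \eqref{eq:nearV}, $|\pi_Ve\cdot(x-y)|\le cr/\lambda$, and hence $x-y$ is within $cr/\lambda$ of the $(k-1)$-plane $V\cap(\pi_Ve)^\perp$. So $E_y$ is covered by $c\lambda^{k-1}$ balls of radius $cr/\lambda$, which proves \eqref{eq:thin}.

By Vitali's covering lemma there is a countable set $Y$ of steep points such that the balls $B_{r_y}(Ty)$, $y\in Y$, are disjoint, and the sets $E_y$, $y\in Y$, cover all steep points. Proposition \ref{prop:packing} applied to $TY$ gives $\sum_{y\in Y}r_y^k\le ct^k$. Now sum \eqref{eq:thin} over $Y$.
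\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
By Proposition \ref{prop:inclusion}(1), a countable covering and rescaling, it is enough to show that $S=S^k_\eps(u)\cap B_1$ is $k$-rectifiable when $u$ is normalized. If $k=0$, then $S$ is finite by Theorem \ref{thm:mass}. So let $k\ge1$.

By Corollary \ref{cor:flat}, $S$ is $J$-flat with $J=(3/\gamma)^nM$. Applying Proposition \ref{prop:packing} to balls of equal small radii gives
\[
\haus^k(S\cap B_s(z))\le\Theta s^k\quad\text{for every ball},\qquad\Theta=ce^{cJ}.
\]
Fix $\lambda\ge c_2$, large in terms of $n$ and $\Theta$. Each $\cD_t$ is lower semicontinuous by Fatou's lemma, and $\cD_t(x)\to0$ as $t\to0$ for every $x\in S$. Hence $S$ is the union of the countably many Borel sets
\[
E=\big\{x\in S\cap B_{1/j}(z):(3/\gamma)^n\cD_{3/j}(x)\le\lambda^{-2}\big\},\qquad j\ge1,\ z\in\mathbb Q^n .
\]
Each of these is $\lambda^{-2}$-flat by Corollary \ref{cor:flat}.

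Being of finite measure, $E$ is the union of a rectifiable set and a Borel set $E'$ which meets every $k$-dimensional Lipschitz graph in a null set \cite[Theorem 15.6]{Ma}. By Lemma \ref{lem:graph},
\[
\haus^k(E'\cap B_t(x))\le c\,\Theta t^k/\lambda\qquad\text{for all }x\in E',\ t>0 .
\]
On the other hand, a Borel set of finite $\haus^k$ measure has upper $k$-density at least $2^{-k}$ at almost all of its points \cite[Theorem 6.2]{Ma}. For $\lambda$ large this forces $\haus^k(E')=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sing}]
By Proposition \ref{prop:inclusion}(2), $\Sigma\subset S^{n-k^*}_\eps(u)$ with $\eps=\eps(n,\Lambda,\alpha)$. Theorems \ref{thm:mass} and \ref{thm:rect} give rectifiability and the first and third estimates. They also show that $B_r(\Sigma)$ is covered by $Cr^{k^*-n}$ balls of radius $2r$ centered in $\Sigma$. Theorem \ref{thm:background}(4) then gives the second estimate.
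\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:teaser}]
Let $t=\min\{1,\dist(D,\partial D')/5\}$. A maximal $t$-separated subset $\{x_i\}$ of $\sing(u)\cap D$ has at most $c|D'|t^{-n}$ points, and the balls $B_t(x_i)$ cover $\sing(u)\cap D$. Each $u_{x_i,t}$ is normalized, with $\Lambda$ controlled by $|Q|_{C^\alpha(D')}$ and $\min_{D'}Q$. Apply Corollary \ref{cor:sing} to each of them and sum. Exhausting $\Omega$ by such sets $D$ gives the rectifiability of $\sing(u)$.
\end{proof}

\end{document}
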